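\documentclass{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,parskip,tikz}
\usepackage{hyperref}

\newtheorem{alphatheorem}{Theorem}
\renewcommand{\thealphatheorem}{\Alph{alphatheorem}}
\newtheorem{alphacorollary}[alphatheorem]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand\Z{\mathbf{Z}}
\newcommand\R{\mathbf{R}}
\newcommand\CC{\mathbf{C}}
\newcommand\tp{\mathrm{t}}
\DeclareMathOperator\NP{NP}

\title{A Euclidean proof that one cannot hear\\ the shape of a lattice random walk}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Belmans, Galkin and Mukhopadhyay found mean-zero lattice random walks with the same
return probabilities and affinely inequivalent step sets. We give a short,
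self-contained proof of their theorem. The step sets have scalar covariance, so every
affine equivalence between them is an isometry. In an explicit family they can then be
told apart by counting the pairs of steps with scalar product~$2$, and no
reconstruction theorem is needed. The same observation reproves the reconstruction
theorem too, including its functorial form: a trivalent graph can be read off from
the orthogonality relation on the vertices of its quantum Clebsch--Gordan polytope.
\end{abstract}

\section{Introduction}

Kac's problem on the overtones of a drum \cite{Kac} has a probabilistic counterpart:
\begin{quote}
  \emph{Do the return probabilities of a lattice random walk determine its shape?}
\end{quote}
Larsen \cite{Larsen} showed that they do for most finite range mean-zero walks
on~$\Z$. Belmans, Galkin and Mukhopadhyay \cite{BGM} showed that in higher dimensions
they do not even determine the convex hull of the steps up to affine equivalence.
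The purpose of this note is to simplify the proof of that result.

\paragraph{Walks and their invariants}
Let $W=\sum_{p\in\Z^d}w_pz^p$ be a Laurent polynomial with non-negative coefficients,
whose Newton polytope $\NP(W)$ has the origin in its interior. It defines a random walk
which takes the step~$p$ with probability $w_p/W(1,\dots,1)$. Up to this normalization,
the return probabilities are the constant terms of the powers $W^n$, which form the
\emph{period sequence}~$\Pi_W$. With $M_W(u)=W(e^{u_1},\dots,e^{u_d})$, put
\[
  K_W(t)=\int_{\R^d}e^{-tM_W(u)}\,\mathrm{d}u,\qquad
  \zeta_W(s)=\int_{\R^d}M_W(u)^{-s}\,\mathrm{d}u .
\]
Since $M_W$ grows exponentially, these converge for $\Re t>0$ and $\Re s>0$.
The \emph{Fermi variety} $F_\lambda(W)$ is the level set $\{W=\lambda\}$ in the torus
$(\CC^\times)^d$. The difference operator of~$W$ is
$(D_Wq)(l)=\sum_pw_p\,(q(l+p)-q(l))$.

The main result is \cite[Theorem~A]{BGM}, which asserts the existence of at least two
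sets as below for every $m\geq3$.

\begin{alphatheorem}\label{thm:A}
Let $m\geq2$. There are sets $S_0,\dots,S_{\lfloor m/2\rfloor}\subset\Z^{3m}$, each
consisting of $8m$ vectors of squared length~$3$, with the following properties,
where $W_j=\sum_{p\in S_j}z^p$. For every~$j$,
\begin{enumerate}[label=\textup{(\roman*)},noitemsep]
  \item $S_j$ is convex independent;
  \item the walk has mean zero, that is, $\sum_{p\in S_j}p=0$;
  \item $D_{W_j}$ discretizes the Laplacian: for smooth~$q$ and $h\to0$,
    \[
      \sum_{p\in S_j}\bigl(q(u+hp)-q(u)\bigr)=4h^2\Delta q(u)+O(h^3).
    \]
\end{enumerate}
For every pair $j\neq k$,
\begin{enumerate}[label=\textup{(\arabic*)},noitemsep]
  \item $S_j$ and $S_k$ are not affinely equivalent, and neither are
    $\NP(W_j)$ and $\NP(W_k)$;
  \item $\Pi_{W_j}=\Pi_{W_k}$, $K_{W_j}=K_{W_k}$ and $\zeta_{W_j}=\zeta_{W_k}$;
  \item for all but finitely many $\lambda\in\CC$, a birational change of coordinates
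    of the torus maps $F_\lambda(W_j)$ birationally to $F_\lambda(W_k)$, whereas no
    monomial change of coordinates maps one onto the other.
\end{enumerate}
\end{alphatheorem}

\paragraph{From polytopes to graphs}
The Newton polytopes in question are the quantum Clebsch--Gordan polytopes $P(\gamma)$
of trivalent graphs~$\gamma$, defined in Section~\ref{sec:polytopes}. In \cite{BGM},
part~(1) is deduced from a reconstruction theorem. Our proof of Theorem~\ref{thm:A}
bypasses that theorem, but the method yields it as well, in both of its forms
\cite[Theorems~B and~C]{BGM}. The standing assumption of \cite[\S2]{BGM} is that graphs
are simple and have no component with fewer than five vertices, that is, no
component~$K_4$.

\begin{alphatheorem}\label{thm:B}
There is an algorithm which computes a simple trivalent graph $\gamma$ from
$P(\gamma)$, given in arbitrary affine coordinates. Hence two such graphs are
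isomorphic exactly when their polytopes are affinely equivalent.
\end{alphatheorem}

\begin{alphatheorem}\label{thm:C}
Let $(\gamma,\chi)$ and $(\gamma',\chi')$ be colored simple trivalent graphs with no
component~$K_4$. Every affine isomorphism $P(\gamma,\chi)\to P(\gamma',\chi')$ comes
from exactly one isomorphism of colored graphs.
\end{alphatheorem}

\paragraph{Application: all graphs of a given genus}
We also recover the whole family of examples in \cite{BGM}.

\begin{alphacorollary}\label{cor:D}
Let $\gamma$ run through the connected simple trivalent graphs on $2m$ vertices, up to
isomorphism. The vertex sets of the polytopes $P(\gamma)$ have all the properties
listed in Theorem~\ref{thm:A}.
\end{alphacorollary}

\paragraph{Relation to earlier work}
The proof of Theorem~\ref{thm:A} in \cite{BGM} has three ingredients. It classifies the
coincidences among midpoints of vertices of $P(\gamma)$, in order to find the coordinate
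axes and then the graph. It invokes the theorem of Hatcher and Thurston \cite{HT} to
connect graphs by local moves. Finally, it imports from \cite{TQFT} the invariance of
periods under a birational substitution. Here the first ingredient is replaced by a
count of scalar products, the second by an explicit list of moves, and the third by the
trinomial theorem.

The polytopes, the potentials and the substitution in Section~\ref{sec:potentials} are
taken from \cite{BGM,TQFT}, and necklace graphs serve in \cite{TQFT} to compute periods.
The substitution is a mutation in the sense of \cite{ACGK}. Making affine maps
orthogonal by means of the covariance matrix is a standard device in polyhedral
computation, see \cite[\S3]{BDPRS}, and grouping twin vertices is equally standard in
graph theory. Scalar products and the isotropy of the covariance both occur in
\cite[\S\S3,\,7]{BGM}, where they give (i) and~(iii). The point of this note is that the
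identity behind (iii) makes the scalar products affine invariants, and so also settles
(1) and the reconstruction. No result of the cited papers is assumed below.

\paragraph{Structure of the paper}
Sections~\ref{sec:graphs} and~\ref{sec:polytopes} introduce the graphs and polytopes,
and Section~\ref{sec:reconstruction} proves Theorem~\ref{thm:B}.
Section~\ref{sec:potentials} compares potentials, Section~\ref{sec:walks} proves
Theorem~\ref{thm:A} and Corollary~\ref{cor:D}, and Section~\ref{sec:colors} proves
Theorem~\ref{thm:C}. A reader interested only in Theorem~\ref{thm:A} can skip
Sections~\ref{sec:reconstruction} and~\ref{sec:colors}.

\section{Graphs and flips}\label{sec:graphs}

All graphs $\gamma=(V,E)$ are finite and trivalent, so $|V|=2m$ and $|E|=3m$ for
some~$m$. Loops and multiple edges are allowed, and a graph with neither is
\emph{simple}. A \emph{coloring} is a function $\chi\colon V\to\{\pm1\}$. When no
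coloring is mentioned we take $\chi=1$.

Let $x$ be an edge with distinct ends $v$ and~$w$. Let $a,b$ be the other half-edges
at~$v$, and $c,d$ the other half-edges at~$w$. A \emph{flip} at~$x$ reattaches $b$
to~$w$ and $c$ to~$v$. These are the elementary transformations of \cite{BGM}.

\paragraph{Necklaces}
For $m\geq2$, let $\gamma_0$ be the cycle $v_1v_2\cdots v_{2m}$ with the edges
$v_1v_2,\,v_3v_4,\dots,v_{2m-1}v_{2m}$ doubled. A flip at $v_2v_3$ replaces the two
adjacent double edges by four single edges:
\begin{center}
\begin{tikzpicture}[vertex/.style={circle,draw,minimum size=6pt,inner sep=0pt}]
  \foreach \i in {1,2,3,4} \node[vertex,label=below:$v_{\i}$] (a\i) at (\i,0) {};
  \draw (0.4,0) -- (a1) (a2) -- (a3) (a4) -- (4.6,0);
  \draw (a1) to[bend left] (a2) (a1) to[bend right] (a2);
  \draw (a3) to[bend left] (a4) (a3) to[bend right] (a4);
  \node at (5.5,0) {$\longmapsto$};
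  \node[vertex,label=below:$v_1$] (b1) at (7,0) {};
  \node[vertex,label=above:$v_2$] (b2) at (8,0.45) {};
  \node[vertex,label=below:$v_3$] (b3) at (8,-0.45) {};
  \node[vertex,label=below:$v_4$] (b4) at (9,0) {};
  \draw (6.4,0) -- (b1) -- (b2) -- (b4) -- (9.6,0) (b1) -- (b3) -- (b4) (b2) -- (b3);
\end{tikzpicture}
\end{center}
For $0\leq j\leq\lfloor m/2\rfloor$, let $\gamma_j$ be the result of doing this in each
of the first $j$ blocks $\{v_{4i-3},\dots,v_{4i}\}$. It has no loops, no triple edges,
and exactly $m-2j$ double edges.

\section{Quantum Clebsch--Gordan polytopes and isometries}\label{sec:polytopes}

In this section graphs have no loops or triple edges. Give $\R^E$ the scalar product
with orthonormal basis $(e_i)_{i\in E}$. To a vertex $v$ with edges $i,j,k$ attach the
four vectors
\[
  T_v=\{s_ie_i+s_je_j+s_ke_k \mid s_i,s_j,s_k\in\{\pm1\},\ s_is_js_k=\chi(v)\}.
\]
Let $S=S(\gamma,\chi)$ be the union of the~$T_v$, and let $P=P(\gamma,\chi)$ be its
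convex hull. As in \cite{BGM}, we call the elements of~$S$ \emph{rays}. Different
vertices have different sets of edges, so there are $8m$ rays. They lie on the sphere of
squared radius~$3$, so they are convex independent and are exactly the vertices of~$P$.

\begin{lemma}\label{lem:moments}
We have $\sum_{p\in S}p=0$ and $\sum_{p\in S}pp^\tp=8I$. In particular, $P$ is
full-dimensional and has the origin in its interior.
\end{lemma}

\begin{proof}
On $T_v$, any two of $s_i,s_j,s_k$ take each of the four possible pairs of values once.
So $\sum_{p\in T_v}p=0$ and
$\sum_{p\in T_v}pp^\tp=4(e_ie_i^\tp+e_je_j^\tp+e_ke_k^\tp)$.
Now sum over~$v$, noting that every edge has two ends.
\end{proof}

\begin{proposition}\label{prop:isometry}
Every affine isomorphism $P(\gamma,\chi)\to P(\gamma',\chi')$ is a linear isometry.
\end{proposition}

\begin{proof}
Such a map $u\mapsto Lu+b$ is a bijection on rays. The first identity of
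Lemma~\ref{lem:moments} gives $b=0$, and then the second gives $L(8I)L^\tp=8I$.
\end{proof}

\section{Reconstruction of graphs from orthogonality}\label{sec:reconstruction}

Let $\gamma$ be simple, and let $N[v]$ consist of $v$ and its neighbors. For $p\in T_v$
and $q\in T_w$, the scalar product $\langle p,q\rangle$ is a sum of three signs if
$v=w$, a single sign if $v$ and $w$ are adjacent, and an empty sum otherwise. Thus
\begin{equation}\label{eq:orthogonal}
  \langle p,q\rangle\neq0\iff w\in N[v]\iff v\in N[w].
\end{equation}
Put two rays in the same \emph{class} if they are orthogonal to the same rays, and call
$v$ and $w$ \emph{twins} if $N[v]=N[w]$. By \eqref{eq:orthogonal}, the classes are the
sets $\bigcup_{v\in C}T_v$, where $C$ is a maximal set of mutual twins.

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Translate the given polytope so that its vertices sum to zero, and let $Q$ be the sum of
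$pp^\tp$ over its vertices. The numbers $8p^\tp Q^{-1}q$ do not depend on the linear
coordinates, so by Lemma~\ref{lem:moments} they are the scalar products of the rays.
The algorithm is:
\begin{quote}
  \emph{keep any one quarter of the rays in each class, and join two of the kept rays
  when they are not orthogonal.}
\end{quote}
From the class $\bigcup_{v\in C}T_v$ we keep $|C|$ rays, which we match with the
vertices of~$C$ in any way. Condition \eqref{eq:orthogonal} is unchanged when $v$ or $w$
is replaced by a twin, so this matching is an isomorphism from the output to~$\gamma$.
Conversely, the polytopes of isomorphic graphs differ by a permutation of coordinates.
\end{proof}

\section{Graph potentials under flips}\label{sec:potentials}

Attach a variable to every edge of an arbitrary graph~$\gamma$. The \emph{graph
potential} $W_\gamma$ is the sum over all vertices of
\[
  Y(a,b,x)=\Bigl(ab+\frac1{ab}\Bigr)x+\Bigl(\frac ab+\frac ba\Bigr)\frac1x,
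\]
where $a,b,x$ are the variables of the three half-edges at the vertex. Their order does
not matter, since $Y$ is symmetric. If there are no loops or triple edges, then
$W_\gamma=\sum_{p\in S(\gamma)}z^p$ and $\NP(W_\gamma)=P(\gamma)$.

\begin{proposition}\label{prop:flip}
Suppose that $\gamma$ and $\gamma'$ are related by a sequence of flips. Then
$W=W_\gamma$ and $W'=W_{\gamma'}$ have the same invariants $\Pi$, $K$ and~$\zeta$, and
$W'\circ\Phi=W$ for a birational self-map $\Phi$ of the torus.
\end{proposition}

\begin{proof}
It suffices to treat one flip. In the notation of Section~\ref{sec:graphs},
\[
  W=R+Ax+\frac Bx,\qquad
  A=ab+\frac1{ab}+cd+\frac1{cd},\qquad
  B=\frac ab+\frac ba+\frac cd+\frac dc,
\]
where $R$ comes from the other vertices, and none of $R,A,B$ involves~$x$. Likewise
$W'=R+A'x+B'/x$, where $A'$ and $B'$ are obtained by exchanging $b$ and~$c$. The product
\[
  AB=\sum_{y\in\{a,b,c,d\}}(y^2+y^{-2})
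     +\sum_{\substack{s\in\{\pm1\}^4\\ s_1s_2s_3s_4=-1}}a^{s_1}b^{s_2}c^{s_3}d^{s_4}
\]
is symmetric in $a,b,c,d$, so $AB=A'B'$. This identity persists when some of the four
variables are identified.

By the trinomial theorem, the coefficient of $x^0$ in $W^n$ is
\begin{equation}\label{eq:trinomial}
  \sum_{0\leq 2k\leq n}\frac{n!}{k!\,k!\,(n-2k)!}\,(AB)^kR^{n-2k}.
\end{equation}
It is the same for $W'$, so $\Pi_W=\Pi_{W'}$.

Let $\Phi$ send $x$ to $xA/A'$ and fix the other variables. It is birational, and
$AB=A'B'$ gives $W'\circ\Phi=W$. On the positive orthant $A$ and $A'$ are positive, and
in logarithmic coordinates $\Phi$ translates $\log x$ by a function of the other
coordinates. Such a map preserves Lebesgue measure, so $K_W=K_{W'}$ and
$\zeta_W=\zeta_{W'}$.
\end{proof}

\section{Random walks and Fermi varieties}\label{sec:walks}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Take $S_j=S(\gamma_j)$, with $\gamma_j$ as in Section~\ref{sec:graphs}. We saw in
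Section~\ref{sec:polytopes} that $S_j$ consists of $8m$ convex independent vectors of
squared length~$3$. Lemma~\ref{lem:moments} gives (ii), and also (iii): in the Taylor
expansion the linear term vanishes, and the quadratic term is
$\frac12h^2\sum_pp^\tp(\operatorname{Hess}q)\,p=4h^2\Delta q$.

\emph{Part (1).} The scalar product of $p\in T_v$ and $q\in T_w$ is a sum of signs, one
for each edge incident to both $v$ and~$w$. It equals~$2$ exactly when $v$ and $w$ are
joined by a double edge and $p,q$ agree in those two coordinates. For such $v$ and~$w$,
each $p\in T_v$ agrees there with exactly one $q\in T_w$. So $S_j$ has exactly $4(m-2j)$
unordered pairs with scalar product~$2$. By Proposition~\ref{prop:isometry}, the
polytopes $P(\gamma_j)$ are pairwise affinely inequivalent, and hence so are the
sets~$S_j$.

\emph{Part (2).} The $\gamma_j$ are related by flips, so Proposition~\ref{prop:flip}
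applies.

\emph{Part (3).} This is a formal consequence, as in \cite[\S7]{BGM}. Write $W=W_j$ and
$W'=W_k$. The map $\Phi$ of Proposition~\ref{prop:flip} is an isomorphism $U\to U'$
between dense Zariski open subsets of the torus, and it identifies $F_\lambda(W)\cap U$
with $F_\lambda(W')\cap U'$. The complement of~$U$ contains finitely many irreducible
hypersurfaces, each lying in at most one level set of~$W$. So for all but finitely
many~$\lambda$ the set $U$ meets every component of $F_\lambda(W)$. The same holds for
$U'$ and~$W'$, which proves birationality.

Now discard also the finitely many critical values of $W$ and~$W'$, so that $W-\lambda$
and $W'-\lambda$ are squarefree. Suppose that a monomial change of coordinates $\mu$ maps
$F_\lambda(W)$ onto $F_\lambda(W')$. Then $W-\lambda$ and $(W'-\lambda)\circ\mu$ are
squarefree with the same zeros, so their ratio is a scalar times a monomial. Hence
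$\NP(W-\lambda)$ and $\NP(W'-\lambda)$ are affinely equivalent. Since the origin is
interior, these polytopes are $\NP(W)$ and $\NP(W')$, contradicting~(1).
\end{proof}

\paragraph{Arbitrary connected graphs}
Passing from necklaces to all graphs takes one more fact: any two connected graphs on
$2m$ vertices are related by flips, up to isomorphism \cite{HT}. For completeness we
include a proof, condensed from \cite[\S2]{FPRR}.

\begin{proof}[Proof of Corollary~\ref{cor:D}]
If a path in a connected graph misses a vertex, then some edge joins a vertex $v$ on the
path to a vertex $w$ off it. If $v$ is an end of the path, append~$w$. Otherwise flip at
$vw$ so as to move one half-edge of the path from $v$ to~$w$, which inserts $w$ into the
path. Flips preserve connectedness, so we eventually obtain a path through all vertices.

The graph is now described by a pairing of the $2m+2$ remaining half-edges. List these
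in their order along the path. Two consecutive ones either share a vertex or are
exchanged by a flip at an edge of the path. Adjacent transpositions generate the
symmetric group, so every pairing can be reached from every other. This proves the fact.

The proof of Theorem~\ref{thm:A} now applies, with Theorem~\ref{thm:B} supplying
part~(1).
\end{proof}

\begin{remark}
At the end of \cite[\S6]{BGM} it is asked whether return probabilities determine the
Newton polytope of a \emph{symmetric} walk, one with $w_p=w_{-p}$. They do not, as one
sees by adding a variable to the example given there. Let $f=1+a+b$ and
$\bar f=1+a^{-1}+b^{-1}$. The polynomials $f^2x+\bar f^2x^{-1}$ and
$f\bar f\,(x+x^{-1})$ define symmetric walks on~$\Z^3$. Both have coefficient sum~$18$,
and they have the same periods by~\eqref{eq:trinomial}. Their Newton polytopes are an
octahedron and a hexagonal prism.
\end{remark}

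\section{Isomorphisms of colored graphs and of their polytopes}\label{sec:colors}

Following \cite[\S8]{BGM}, an isomorphism $(\gamma,\chi)\to(\gamma',\chi')$ is a graph
isomorphism $f$ together with signs $g\colon E(\gamma')\to\{\pm1\}$ such that
\begin{equation}\label{eq:colors}
  \chi'(fv)=\chi(v)\,g(fi)\,g(fj)\,g(fk)
\end{equation}
for every vertex $v$ with edges $i,j,k$. It induces the linear map
$e_i\mapsto g(fi)\,e_{fi}$, which sends $T_v$ to $T_{fv}$, and hence $P(\gamma,\chi)$ to
$P(\gamma',\chi')$. This is compatible with composition, so Theorem~\ref{thm:C} says
that $P$ is a fully faithful functor.

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Call a vertex \emph{solitary} if it has no twin other than itself. We claim that at
every vertex~$v$, at least two of the three edges have a solitary end. This is clear if
$v$ is solitary. Otherwise $N[v]=N[w]=\{v,w,u,u'\}$ for a twin $w\neq v$, and $u,u'$ are
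not adjacent because there is no component~$K_4$. A twin of~$u$ lies in
$N[v]\setminus N[u']=\{u\}$. So $u$ is solitary, and likewise~$u'$, proving the claim.

Among the classes of Section~\ref{sec:reconstruction}, those with four elements are the
sets $T_u$ with $u$ solitary. The midpoints of the six pairs in $T_u$ are the vectors
$\pm e_i$ for the edges $i$ at~$u$. Let $X$ be the set of all these midpoints, over all
classes with four elements. By the claim, every ray has at most one non-zero coordinate
outside the span of~$X$. Hence the non-zero orthogonal projections of rays to $X^\perp$
are exactly the remaining vectors~$\pm e_i$.

We have described the set $\{\pm e_i\mid i\in E\}$ using only the rays and the Euclidean
structure. By Proposition~\ref{prop:isometry}, an affine isomorphism of the polytopes
therefore has the form $e_i\mapsto g(fi)\,e_{fi}$, for a unique bijection
$f\colon E(\gamma)\to E(\gamma')$ and unique signs~$g$. The supports of the rays are the
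triples of edges at the vertices, and each triple determines its vertex. So $f$ comes
from a unique graph isomorphism, and $T_v$ is mapped to~$T_{fv}$. Comparing the products
of the three non-zero coordinates gives~\eqref{eq:colors}.
\end{proof}

\end{document}
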